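\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\amin}{\alpha^{\mathrm{min}}}
\newcommand{\amax}{\alpha^{\mathrm{max}}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{The critical H\"older exponent for the existence of densities for
stochastic differential equations with anisotropic jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

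\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract:} Consider $dX(t)=b(X(t))dt+\sigma(X(t-))dZ(t)$, where $b$ and
$\sigma$ are bounded and H\"older continuous of orders $\beta$ and $\chi$, and the
components of $Z$ are independent symmetric stable processes with indices
$\alpha_1,\dots,\alpha_d$. We prove that every solution has a Besov regular density
on the set where $\sigma$ is invertible, provided
\[
\min_k\alpha_k>\max\big\{(1-\chi)\max_k\alpha_k,\ 1-\beta\big\}.
\]
Whenever the opposite strict inequality holds, we construct uniformly elliptic
equations whose solutions charge a Lebesgue null set. Earlier results for general
$\sigma$ required $\min_k\alpha_k>(1+\chi)^{-1}\max_k\alpha_k$. The positive result
is a case of a theorem for general L\'evy noise which contains the main theorem of
Friesen, Jin and R\"udiger. If $\sigma$ is uniformly elliptic and
$\min_k\alpha_k\le1$, the same condition also gives uniqueness in law.
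\end{quote}

\section{Introduction}

We consider in $\R^d$ the equation
\begin{equation}\label{SDE}
dX(t)=b(X(t))dt+\sigma(X(t-))dZ(t),
\end{equation}
with bounded coefficients $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$. The
noise is a pure jump L\'evy process with L\'evy measure $\nu$ and
\[
\E[e^{i\xi\cdot Z(t)}]=e^{-t\Psi_\nu(\xi)},\qquad
\Psi_\nu(\xi)=\int_{\R^d}\big(1-e^{i\xi\cdot z}+i\,\xi\cdot z\,\one_{\{|z|\le1\}}\big)\nu(dz).
\]
The question is whether the law of $X(t)$ is absolutely continuous on
$\Gamma=\{x:\sigma(x)\text{ is invertible}\}$. For smooth coefficients one can use
the Malliavin calculus, see e.g.\ \cite{P96}. Suppose instead that $b$ is only
$\beta$-H\"older and $\sigma$ only $\chi$-H\"older. Debussche and Fournier
\cite{DF13}, building on \cite{FP10,DR14}, obtained densities for noises with a
single index, such as
\begin{enumerate}
\item[(Z1)] the rotationally invariant $\alpha$-stable process.
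\end{enumerate}
For (Z1) and non-degenerate scalar $\sigma$, Kulik \cite{K19} proved uniqueness in
law under the condition $\alpha+\beta>1$, which goes back to Tanaka, Tsuchiya and
Watanabe \cite{TTW74}.

Less is known when the noise has several indices. The model case is
\begin{enumerate}
\item[(Z2)] $Z=(Z_1,\dots,Z_d)$ has independent components, and $Z_k$ is symmetric
stable of index $\alpha_k\in(0,2)$, so that
$\Psi_\nu(\xi)=\sum_k|\xi_k|^{\alpha_k}$.
\end{enumerate}
Write $\amin$ and $\amax$ for the smallest and the largest index. Friesen, Jin and
R\"udiger \cite[Theorem 2.3]{FJR} gave the first density theorem for (Z2) with
different indices. If $\amax\ge1$, their conditions are
\[
\frac{\amin}{\amax}\Big(1+\chi\wedge\frac{\amin}{\amax}\Big)>1,\qquad
\amin\Big(1+\frac{\beta\wedge\amin}{\amax}\Big)>1 .
\]
For $b=0$ and uniformly elliptic $\sigma$, Kulczycki, Kulik and Ryznar \cite{KKR1}
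constructed a unique weak solution and its transition density by the parametrix
method when $\amax/\amin<1+\chi$. In \cite{KKR2} they added a drift with H\"older
continuous derivative, under further restrictions on the indices. As far as we know
these are the best results for general $\sigma$. All of them require
$\amin/\amax>1/(1+\chi)$, and so none applies if $\amax\ge2\amin$.

We show that the true threshold for (Z2) is
\begin{equation}\label{threshold}
\frac{\amin}{\amax}>1-\chi,\qquad \amin+\beta>1 .
\end{equation}
Under \eqref{threshold} every solution has a density on $\Gamma$. If either
inequality is strictly reversed, there are counterexamples with $\Gamma=\R^d$. Thus
any collection of indices is allowed once $\chi$ and $\beta$ are close enough to
$1$.

The number $1/(1+\chi)$ comes from freezing $\sigma$ on a time interval of length
$\e$. This causes an error $\e^{(1+\chi)/\amax}$, which has to be smaller than the
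smoothing scale $\e^{1/\amin}$. We keep the scheme of \cite{DF13}, in which $X(t)$
is compared with a simpler random variable, but we do not freeze $\sigma$. We split
off from $Z$ an independent part $S$ which has index $\amin$ in every direction,
and we follow the motion due to the remaining noise by finitely many Picard
iterations. The iterates need not converge, but they approach $X$ up to the size
$\e^{1/\amin}$ of $S$. This reduces the error to $\e^{1/\amax+\chi/\amin}$. Since
the iterates are independent of $S$, that process is still available for smoothing.

Finitely many Picard iterates of the deterministic equation $\dot x=b(x)$ were used
in \cite[Section 2.2]{K19}. Romito \cite[Section 2.2]{R18} considered stochastic
Picard iterates for the method of \cite{DF13} and pointed out the obstacle that
they depend on the smoothing noise. Splitting a L\'evy measure is a standard tool
for gradient estimates, see e.g.\ \cite{SSW12}; here it serves to remove this
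obstacle.

\section{Statement of the results}

\subsection{Assumptions on the L\'evy noise}

We measure separately how large the noise is and how much it smooths.
\begin{enumerate}
\item[(H1)] There are $\gamma_1,\dots,\gamma_d\in(0,2]$ with
$\int_{|z|\le1}|z_k|^{\gamma_k}\nu(dz)<\infty$ for $k=1,\dots,d$.
\item[(H2)] There are a measure $\nu_*\le\nu$ carried by $\{|z|\le1\}$ and
constants $\alpha\in(0,2)$, $\gamma_*\in(0,2]$, $c,C>0$ such that
\[
\int|z|^{\gamma_*}\nu_*(dz)<\infty,\qquad
\mathrm{Re}\,\Psi_{\nu_*}(\xi)\ge c|\xi|^\alpha-C,\quad\xi\in\R^d .
\]
\end{enumerate}
Nothing is assumed about the large jumps, and the components of $Z$ may be
dependent. Since $1-\cos v\le2|v|^\gamma$ for $\gamma\in(0,2]$, these assumptions
imply
\begin{equation}\label{order}
\alpha\le\min\{\gamma_*,\gamma_1,\dots,\gamma_d\}.
\end{equation}

\subsection{Besov space and notation}

For $\lambda\in(0,1)$, the space $B^\lambda_{1,\infty}$ consists of the functions
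on $\R^d$ for which
\[
\|g\|_{B^\lambda_{1,\infty}}=\|g\|_{L^1}
+\sup_{0<|h|\le1}|h|^{-\lambda}\|g(\cdot+h)-g\|_{L^1}<\infty .
\]
By comparing the definitions, it embeds continuously into the anisotropic space
$B^{\lambda',a}_{1,\infty}$ of \cite{FJR} with $\lambda'=\lambda\min_ka_k$, for any
anisotropy $a$.

Put $\rho(x)=\inf_{|v|=1}|\sigma(x)v|=\inf_{|v|=1}|\sigma(x)^Tv|$. Then
$\Gamma=\{\rho>0\}$ and $|\rho(x)-\rho(y)|\le|\sigma(x)-\sigma(y)|$. We call
$\sigma$ uniformly elliptic if $\inf\rho>0$. A solution is always a weak solution:
a c\`adl\`ag adapted process $X$ satisfying \eqref{SDE} on a stochastic basis on
which $Z$ is an $(\F_t)$-L\'evy process. The initial law is arbitrary, and $\mu_t$
denotes the law of $X(t)$. Recall that a solution exists for every initial law if
$b$ and $\sigma$ are bounded and continuous, see \cite[Chapter IX]{JS03}. The
letters $c,C$ denote positive constants which may change between occurrences.

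\subsection{General case}

Let $\sigma_1,\dots,\sigma_d$ be the columns of $\sigma$. Put
$m_k=\int_{|z|\le1}z_k\,\nu(dz)$ if $\gamma_k<1$, and $m_k=0$ otherwise. We treat
the drift as one more column by setting
\[
\sigma_0=b-\sum_{k=1}^dm_k\sigma_k,\qquad\gamma_0=1 .
\]
If $\nu$ is symmetric, then $\sigma_0=b$.
\begin{enumerate}
\item[(H3)] The functions $\sigma_0,\dots,\sigma_d$ are bounded and Borel, and
$|\sigma_k(x)-\sigma_k(y)|\le C|x-y|^{\chi_k}$ for $x\neq y$, where
$\chi_0\in[0,1]$ and $\chi_1,\dots,\chi_d\in(0,1]$.
\end{enumerate}
The rate of our approximation will be
\[
\kappa=\min_{0\le k\le d}\Big(\frac1{\gamma_k}+\frac{\chi_k}{\gamma_*}\Big).
\]
By \eqref{order} we always have $\alpha\kappa\le2$.

\begin{Theorem}\label{T:density}
Assume (H1)--(H3) and $\alpha\kappa>1$.
\begin{enumerate}
\item[(a)] There are $\lambda\in(0,1)$ and $C>0$ such that, for every solution of
\eqref{SDE} and every $t>0$, the measure $\rho(x)\mu_t(dx)$ has a density $g_t$
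with
\begin{equation}\label{besov}
\|g_t\|_{B^\lambda_{1,\infty}}\le C(1\wedge t)^{-1/\alpha}.
\end{equation}
In particular $\mu_t$ is absolutely continuous on $\Gamma$.
\item[(b)] If $\sigma$ is uniformly elliptic, then $\mu_t$ itself has a density,
which satisfies \eqref{besov} for every
$0<\lambda<(\alpha\wedge1)(\alpha\kappa-1)$, with $C$ depending on $\lambda$.
\end{enumerate}
\end{Theorem}

Let $\theta=\max_{0\le k\le d}\gamma_k(1-\chi_k)$. If $\alpha\kappa>1$, then
$1/\gamma_k>1/\alpha-\chi_k/\gamma_*\ge(1-\chi_k)/\alpha$ for all $k$, so that
$\theta<\alpha$. The additional condition in the next theorem is therefore
automatic when $\alpha\le1$.

\begin{Theorem}\label{T:unique}
Assume (H1)--(H3) and $\alpha\kappa>1$, and let $\sigma$ be uniformly elliptic. If
$\theta<1$, then \eqref{SDE} has a solution for every initial law, and this
solution is unique in law.
\end{Theorem}

\subsection{Optimality}

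\begin{Theorem}\label{T:sharp}
Let $Z$ be given by (Z2), and choose $i$ with $\alpha_i=\amin$.
\begin{enumerate}
\item[(a)] Suppose that $\amin<(1-\chi)\alpha_k$ for some $k$ and some
$\chi\in(0,1)$. For every $\delta\in(0,1)$ there is a closed Lebesgue null set
$K\subset\R$ such that
\[
b=0,\qquad\sigma(x)=I+\dist(x_i,K)^\chi\,e_ie_k^T
\]
defines a bounded, $\chi$-H\"older, uniformly elliptic coefficient, and every
solution of \eqref{SDE} satisfies
\[
\int_0^1\P[X_i(t)\in K]\,dt\ge1-\delta .
\]
\item[(b)] Suppose that $\amin<1-\beta$ for some $\beta\in(0,1)$. Let $\sigma=I$
and $b(x)=-\mathrm{sign}(x_i)(|x_i|\wedge1)^\beta e_i$. There is $T>0$ such that
every solution with $X_i(0)=0$ satisfies $\int_0^T\P[X_i(t)=0]\,dt\ge T/2$.
\end{enumerate}
In both cases $\Gamma=\R^d$, solutions exist, and $\mu_t$ fails to be absolutely
continuous for a set of times of positive measure.
\end{Theorem}

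Part (a) is the substantial statement. Part (b) is an elementary variant of the
non-uniqueness example of \cite{TTW74}, with the sign of the drift reversed, and is
included for completeness.

\subsection{Structure of the work}

Section 3 compares Theorem \ref{T:density} with \cite{FJR} and specializes it to
(Z2). Section 4 contains two Fourier-analytic lemmas. The three theorems are proved
in Sections 5, 6 and 7. The appendix provides a moment bound for stochastic
integrals.

\section{Two special cases}

\subsection{The setting of Friesen, Jin and R\"udiger}

Theorem 2.3 of \cite{FJR} concerns a noise whose densities $f_t$ satisfy their
condition (A1). As it is used there, that condition says that
\begin{equation}\label{A1}
\|f_t(\cdot+he_k)-f_t\|_{L^1}\le C|h|t^{-1/\alpha_k},\qquad k=1,\dots,d,
\end{equation}
for all small $t$, uniformly in $h\in\R$. They also assume
$\int(\one_{\{|z|\le1\}}|z|^\gamma+\one_{\{|z|>1\}}|z|^\delta)\nu(dz)<\infty$ with
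$0<\delta\le\gamma\le2$, that $b$ and $\sigma$ are bounded and H\"older of orders
$\beta$ and $\chi$, and, with $\alpha=\amin$, that
\begin{equation}\label{FJRcond}
\begin{aligned}
&\alpha\Big(1+\frac{\beta\wedge\delta}{\gamma}\Big)>1,\quad
\frac\alpha\gamma\Big(1+\chi\wedge\frac\delta\gamma\Big)>1
&&\text{if }\gamma\ge1,\\
&\alpha\Big(1+\frac{\beta\wedge\chi}{\gamma}\Big)>1,\quad
\alpha\Big(\frac1\gamma+\chi\Big)>1,\quad\alpha+\beta\wedge\chi>1
&&\text{if }\gamma<1 .
\end{aligned}
\end{equation}

\begin{Remark}
Theorem \ref{T:density} contains that theorem. Indeed, take Fourier transforms in
\eqref{A1}, divide by $|h|$ and let $h\to0$. This gives
$|\xi|e^{-t\mathrm{Re}\Psi_\nu(\xi)}\le C_1t^{-1/\alpha}$ for small $t$. The choice
$t=(eC_1/|\xi|)^\alpha$ yields $\mathrm{Re}\,\Psi_\nu(\xi)\ge c|\xi|^\alpha$ for
large $|\xi|$. Hence (H1) and (H2) hold with $\nu_*=\one_{\{|z|\le1\}}\nu$ and
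$\gamma_*=\gamma_1=\dots=\gamma_d=\gamma$. In (H3) we can take $\chi_0=\beta$ if
$\gamma\ge1$ and $\chi_0=\beta\wedge\chi$ if $\gamma<1$. The condition
$\alpha\kappa>1$ then reads
\[
\alpha\Big(1+\frac{\chi_0}\gamma\Big)>1,\qquad\frac\alpha\gamma(1+\chi)>1 ,
\]
and follows from \eqref{FJRcond}. So even this crude choice of $\nu_*$ weakens
\eqref{FJRcond} and removes the moment assumption on the large jumps from the Besov
estimate. The main gain comes from choosing $\nu_*$ smaller.
\end{Remark}

\subsection{The case of independent stable components}

\begin{Corollary}\label{C:stable}
Let $Z$ be given by (Z2). Let $b$ be bounded, Borel and $\beta$-H\"older with
$\beta\in[0,1]$, and let the $k$-th column of $\sigma$ be bounded and
$\chi_k$-H\"older with $\chi_k\in(0,1]$. Suppose that
\begin{equation}\label{stablecond}
\lambda_0:=\min\Big\{\amin+\beta-1,\ \min_{1\le k\le d}
\Big(\frac{\amin}{\alpha_k}+\chi_k-1\Big)\Big\}>0 .
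\end{equation}
Then the conclusion of Theorem \ref{T:density}(a) holds with $\alpha=\amin$. If
$\sigma$ is uniformly elliptic, then $\mu_t$ has a density in
$B^\lambda_{1,\infty}$ for all $0<\lambda<(\amin\wedge1)\lambda_0$. If moreover
$\beta>0$ and $\alpha_k(1-\chi_k)<1$ for all $k$, which is automatic for
$\amin\le1$, then the solution is unique in law.
\end{Corollary}

\begin{proof}
On the $k$-th coordinate axis, $\nu$ has density $c_{\alpha_k}|v|^{-1-\alpha_k}$.
Let $\nu_*$ be carried by the axes, with density
$(\min_kc_{\alpha_k})|v|^{-1-\amin}\one_{\{|v|\le1\}}$ on each of them. Then
$\nu_*\le\nu$, and (H1), (H2) hold with $\alpha=\amin$, any
$\gamma_*\in(\amin,2]$ and any $\gamma_k\in(\alpha_k,2]$. By symmetry
$\sigma_0=b$. As $\gamma_*\downarrow\amin$ and $\gamma_k\downarrow\alpha_k$, we
have $\alpha\kappa-1\to\lambda_0$. Now apply Theorems \ref{T:density} and
\ref{T:unique}.
\end{proof}

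For $\chi_1=\dots=\chi_d=\chi$, condition \eqref{stablecond} is \eqref{threshold}.
For example, the indices $(\frac12,\frac32)$ are admissible for $\chi>\frac23$ and
$\beta>\frac12$.

\begin{Remark}
By Theorem \ref{T:sharp}, counterexamples exist whenever $\lambda_0<0$. (If
$\beta=0$, apply part (b) with a small positive exponent.) We do not decide the
borderline case $\lambda_0=0$, nor uniqueness in law when $1\le\theta<\alpha$. For
diagonal $\sigma$, \cite[Theorem 2.6]{FJR} gives densities for some parameters with
$\lambda_0<0$. That result is not contained in ours, and Theorem \ref{T:sharp}(a)
shows that it does not extend to triangular $\sigma$.
\end{Remark}

\section{Main technical tools}

Fix a real, even Schwartz function $\varphi_0$ with $\widehat\varphi_0(\xi)=1$ for
$|\xi|\le1$ and $\widehat\varphi_0(\xi)=0$ for $|\xi|\ge2$. For $j\ge1$ put
$\varphi_j(x)=2^{jd}\varphi_0(2^jx)-2^{(j-1)d}\varphi_0(2^{j-1}x)$. Then
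$\widehat\varphi_j$ is supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, and
$\|\varphi_j\|_{L^1}\le C$, $\|\nabla\varphi_j\|_{L^1}\le C2^j$. The first lemma is
standard.

\begin{Lemma}\label{L:LP}
Let $\lambda\in(0,1)$, and let $\mu$ be a finite measure with
$\|\varphi_j*\mu\|_{L^1}\le A2^{-j\lambda}$ for all $j\ge0$. Then $\mu$ has a
density $g$, and $\|g\|_{B^\lambda_{1,\infty}}\le CA$.
\end{Lemma}

\begin{proof}
The series $g=\sum_j\varphi_j*\mu$ converges in $L^1$, and its partial sums
converge to $\mu$ as distributions. Bernstein's inequality gives
$\|\nabla(\varphi_j*\mu)\|_{L^1}\le C2^j\|\varphi_j*\mu\|_{L^1}$. Hence
$\|g(\cdot+h)-g\|_{L^1}\le CA\sum_j(1\wedge2^j|h|)2^{-j\lambda}\le CA|h|^\lambda$.
\end{proof}

The second lemma lets us work with a lower bound on the symbol alone.

\begin{Lemma}\label{L:tail}
Let $q$ be a probability measure with $\int|x|\,q(dx)\le M$ and
$|\widehat q(\xi)|\le Me^{-a|\xi|^\alpha}$. If $j\ge1$ and
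$a2^{j\alpha}\ge c_02^{j\tau}$ for some $c_0,\tau>0$, then
$\|\varphi_j*q\|_{L^1}\le C2^{-j}$, where $C=C(d,\alpha,M,c_0,\tau)$.
\end{Lemma}

\begin{proof}
Fourier inversion gives
$\|\varphi_j*q\|_\infty\le C2^{jd}\exp(-2^{-\alpha}c_02^{j\tau})$. So the integral
of $|\varphi_j*q|$ over $\{|x|\le2^j\}$ is at most
$C4^{jd}\exp(-2^{-\alpha}c_02^{j\tau})\le C2^{-j}$. The integral over the
complement is at most $2^{-j}\int|x|\,(|\varphi_j|*q)(x)\,dx\le C2^{-j}$.
\end{proof}

\section{Proof of Theorem \ref{T:density}}

In this section and the next we assume (H1)--(H3) and $\alpha\kappa>1$. Constants
depend on the coefficients only through their supremum norms, their H\"older
constants and, in the uniformly elliptic case, a lower bound for $\rho$.

\subsection{Splitting the noise}\label{S:split}

We say that a real L\'evy process is \emph{of order} $\gamma\in(0,2]$ if it has no
Gaussian part, its jumps are bounded by $1$, its L\'evy measure integrates
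$|z|^\gamma$, and, in case $\gamma<1$, it equals the sum of its jumps.

Let $J(t)$ be the sum of the jumps of $Z$ of modulus larger than $1$ up to time
$t$. Put $L(t)=Z(t)-J(t)+t(m_1,\dots,m_d)$ and $L_0(t)=t$. Then $L_k$ is of order
$\gamma_k$ for $k=0,\dots,d$, and \eqref{SDE} becomes
$dX=\sum_{k=0}^d\sigma_k(X(t-))dL_k+\sigma(X(t-))dJ$. Omitting the last term gives
the \emph{truncated equation}
\begin{equation}\label{trunc}
X(r)=X(0)+\sum_{k=0}^d\int_0^r\sigma_k(X(s-))\,dL_k(s).
\end{equation}
For each $r$, the $\sigma$-field $\F_r$, the increments of $L$ after $r$ and the
increments of $J$ after $r$ are independent. Hence $L$ remains a L\'evy process for
the filtration obtained by adding the whole path of $J$ to $\F_0$. The stochastic
integrals are unchanged, being limits of Riemann sums. Consequently, conditionally
on $J$, a solution of \eqref{SDE} solves \eqref{trunc} between consecutive jumps of
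$J$. Likewise, conditionally on the event that $J$ has no jump in $(t-\e,t]$, the
process $X(t-\e+\cdot)$ solves \eqref{trunc} on $[0,\e]$. The complement of this
event has probability at most $C\e$.

Now let $X$ solve \eqref{trunc}. Extending the stochastic basis, we mark each jump
$z$ of $L$ independently with probability $\frac{d\nu_*}{d\nu}(z)$, and we add each
mark to the filtration at the time of its jump. The marked and the unmarked jumps
form two independent Poisson random measures for this filtration. Let $S_k$ be the
sum of the $k$-th coordinates of the marked jumps if
$\int|z_k|\nu_*(dz)<\infty$, and their compensated sum otherwise. Put $R=L-S$ and
$R_0=L_0$. Then:
\begin{itemize}
\item $S$ and $R$ are $(\F_r)$-L\'evy processes, and $S$, $R$, $\F_0$ are
independent;
\item $S$ has L\'evy measure $\nu_*$, and each $S_k$ is of order $\gamma_*$;
\item $R_k$ is of order $\gamma_k$ for $k=0,\dots,d$.
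\end{itemize}

Fix $p\in(0,\alpha\wedge1)$. For $\e\in(0,1]$ and a c\`adl\`ag process $V$ write
\[
\|V\|_\e=\Big(\E\Big[\sup_{0\le r\le\e}|V(r)|^p\Big]\Big)^{1/p}.
\]
This satisfies the triangle inequality up to a constant. By \eqref{order}, $p$ is
smaller than all the orders above. So Lemma \ref{L:integral} and Jensen's
inequality give, for adapted c\`adl\`ag $V,V'$ and $\Xi\in\{L_k,R_k\}$,
\begin{equation}\label{basic}
\begin{gathered}
\Big\|\int_0^\cdot\big(\sigma_k(V(s-))-\sigma_k(V'(s-))\big)d\Xi(s)\Big\|_\e
\le C\e^{1/\gamma_k}\|V-V'\|_\e^{\chi_k},\\
\Big\|\int_0^\cdot\sigma_k(V(s-))d\Xi(s)\Big\|_\e\le C\e^{1/\gamma_k},\qquad
\Big\|\int_0^\cdot\sigma(V(s-))dS(s)\Big\|_\e\le C\e^{1/\gamma_*}.
\end{gathered}
\end{equation}
In particular $\|X-X(0)\|_\e\le C\e^{1/2}$.

\subsection{Approximation}

Let $\G$ be the completed $\sigma$-field generated by $X(0)$ and $R$. It is
independent of $S$.

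\begin{Proposition}\label{P:approx}
Let $X$ solve \eqref{trunc} on $[0,\e]$, where $\e\le1$. There are an adapted,
c\`adl\`ag, $\G$-measurable process $Y$ and a $\G$-measurable random variable $U$
such that, with
\[
X^\e=U+\int_0^\e\sigma(Y(s-))\,dS(s),
\]
we have
\[
\|X-Y\|_\e\le C\e^{1/\gamma_*},\qquad\E[|X(\e)-X^\e|^p]\le C\e^{p\kappa}.
\]
\end{Proposition}

\begin{proof}
Define $Y^0(r)=X(0)$ and
\[
Y^{n+1}(r)=X(0)+\sum_{k=0}^d\int_0^r\sigma_k(Y^n(s-))\,dR_k(s).
\]
By induction each $Y^n$ is $\G$-measurable: the term $k=0$ is a Lebesgue integral,
and the others are limits in probability of Riemann sums. Since $L=R+S$,
\[
X(r)-Y^{n+1}(r)=\sum_{k=0}^d\int_0^r\big(\sigma_k(X(s-))-\sigma_k(Y^n(s-))\big)dR_k(s)
+\int_0^r\sigma(X(s-))\,dS(s).
\]
By \eqref{basic}, the numbers $D_n=\|X-Y^n\|_\e$ satisfy $D_0\le C$ and
\[
D_{n+1}\le C\sum_{k=0}^d\e^{1/\gamma_k}D_n^{\chi_k}+C\e^{1/\gamma_*}.
\]
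Put $\vartheta=\kappa-1/\gamma_*$, which is positive because
$\kappa>1/\alpha\ge1/\gamma_*$. For $0\le a\le1/\gamma_*$ and all $k$,
\[
\frac1{\gamma_k}+\chi_ka\ \ge\ \kappa-\chi_k\Big(\frac1{\gamma_*}-a\Big)\ \ge\ a+\vartheta .
\]
Induction now gives $D_n\le C_n\e^{(n\vartheta)\wedge(1/\gamma_*)}$. Fix an integer
$n\ge1/(\vartheta\gamma_*)$, and set $Y=Y^n$ and $U=Y^{n+1}(\e)$. This proves the
first bound. Moreover,
\[
X(\e)-X^\e=\sum_{k=0}^d\int_0^\e\big(\sigma_k(X(s-))-\sigma_k(Y(s-))\big)dL_k(s),
\]
so \eqref{basic} gives
$\E[|X(\e)-X^\e|^p]\le C\sum_k\e^{p(1/\gamma_k+\chi_k/\gamma_*)}\le C\e^{p\kappa}$.
\end{proof}

The approximation is smooth conditionally on $\G$. Put
$\rho_*=\inf_{r\le\e}\rho(Y(r))$, which is $\G$-measurable.

\begin{Proposition}\label{P:smooth}
Let $c_0,\tau>0$, $j\ge1$ and $h\in\R^d$, and let $\phi$ be bounded and Borel. On
the event $\{\e\rho_*^\alpha2^{j\alpha}\ge c_02^{j\tau}\}$ we have almost surely
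\[
\big|\E[(\varphi_j*\phi)(X^\e+h)\mid\G]\big|\le C(c_0,\tau)\,2^{-j}\|\phi\|_\infty .
\]
\end{Proposition}

\begin{proof}
Let $q$ be the conditional law of $A=X^\e-U$ given $\G$. Along a suitable sequence
of partitions of $[0,\e]$, the Riemann sums
$A_n=\sum_l\sigma(Y(r_l))(S(r_{l+1})-S(r_l))$ converge to $A$ almost surely. The
matrices $\sigma(Y(r_l))$ are bounded and $\G$-measurable. The process $S$ is
independent of $\G$ and is a square integrable martingale plus a linear drift.
Therefore $\E[|A_n|^2\mid\G]\le C$, and by (H2)
\[
\big|\E[e^{i\xi\cdot A_n}\mid\G]\big|
=\exp\Big(-\sum_l(r_{l+1}-r_l)\,\mathrm{Re}\,\Psi_{\nu_*}\big(\sigma(Y(r_l))^T\xi\big)\Big)
\le Ce^{-c\e\rho_*^\alpha|\xi|^\alpha}.
\]
Let $n\to\infty$, first for rational $\xi$, and then use continuity in $\xi$. We
find that, almost surely, $q$ satisfies the hypotheses of Lemma \ref{L:tail} with
$a=c\e\rho_*^\alpha$ and a deterministic $M$. Since $\varphi_j$ is even, the
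conditional expectation in the statement equals
$\int\phi(y)(\varphi_j*q)(y-U-h)\,dy$. Its modulus is at most
$\|\phi\|_\infty\|\varphi_j*q\|_{L^1}$, and Lemma \ref{L:tail} applies.
\end{proof}

\subsection{Main technical estimate}

Choose $\alpha'\in(\max\{p,1/\kappa\},\alpha)$ and $\eta\in(0,1)$ with
$(1-\eta)\alpha>\alpha'$. Put $\chi=\min\{\chi_1,\dots,\chi_d\}$ and
\[
\lambda_2=p(\alpha'\kappa-1),\qquad
\lambda_1=\min\{\lambda_2,\ p\chi\alpha'/2,\ \eta\}.
\]
Both numbers are positive. As $\alpha\kappa\le2$, we have
$\lambda_2\le p<\alpha'\wedge1$.

\begin{Proposition}\label{P:main}
Let $X$ solve \eqref{SDE}, and let $j\ge1$ satisfy $2^{-j\alpha'}\le t$. Then
$\|\varphi_j*(\rho\mu_t)\|_{L^1}\le C2^{-j\lambda_1}$. If $\sigma$ is uniformly
elliptic, then also $\|\varphi_j*\mu_t\|_{L^1}\le C2^{-j\lambda_2}$.
\end{Proposition}

\begin{proof}
Put $w=\rho$ for the first assertion and $w=1$ for the second. By duality we have
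to bound $\E[w(X(t))\psi(X(t))]$, where $\psi=\varphi_j*\phi$ and
$\|\phi\|_\infty\le1$. Note that
\[
\|\psi\|_\infty\le C,\qquad
|\psi(x)-\psi(y)|\le C(1\wedge2^j|x-y|)\le C2^{jp}|x-y|^p .
\]
Let $\e=2^{-j\alpha'}$. Conditioning on the absence of jumps of $J$ in $(t-\e,t]$
changes the expectation by at most $C\e\le C2^{-j\lambda_2}$. After a time shift it
therefore suffices to estimate $\E[w(X(\e))\psi(X(\e))]$ for a solution of
\eqref{trunc}. Let $Y$ and $X^\e$ be as in Proposition \ref{P:approx}, and put
$w_*=\inf_{r\le\e}w(Y(r))$. Then
\[
|\E[w(X(\e))\psi(X(\e))]|\le
C\,\E[|w(X(\e))-w_*|]+C\,\E[|\psi(X(\e))-\psi(X^\e)|]
+\E\big[w_*\,|\E[\psi(X^\e)\mid\G]|\big].
\]
Call the three terms $I_1$, $I_2$ and $I_3$. By Proposition \ref{P:approx},
$I_2\le C2^{jp}\e^{p\kappa}=C2^{-j\lambda_2}$.

Suppose $w=1$ and $\inf\rho>0$. Then $I_1=0$. Also
$\e\rho_*^\alpha2^{j\alpha}\ge c2^{j(\alpha-\alpha')}$, so $I_3\le C2^{-j}$ by
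Proposition \ref{P:smooth}.

Suppose $w=\rho$. This function is bounded and $\chi$-H\"older, hence
$p\chi$-H\"older. Therefore
\[
I_1\le C\,\E\Big[\sup_{r\le\e}|X(\e)-Y(r)|^{p\chi}\Big]
\le C\big(\|X-X(0)\|_\e+\|X-Y\|_\e\big)^{p\chi}\le C\e^{p\chi/2}.
\]
The event $\{\rho_*<2^{-j\eta}\}$ contributes at most $C2^{-j\eta}$ to $I_3$. On
its complement $\e\rho_*^\alpha2^{j\alpha}\ge2^{j((1-\eta)\alpha-\alpha')}$, so by
Proposition \ref{P:smooth} the complement contributes at most $C2^{-j}$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{T:density}}

For (a), take $w=\rho$ and $\lambda=\min\{\lambda_1,\alpha'/\alpha\}$. For (b),
take $w=1$. Given $\lambda<(\alpha\wedge1)(\alpha\kappa-1)\le1$, choose $p$ and
$\alpha'$ so close to $\alpha\wedge1$ and $\alpha$ that
$\lambda\le\min\{\lambda_2,\alpha'/\alpha\}$.

If $j=0$ or $2^{-j\alpha'}>t$, then
$\|\varphi_j*(w\mu_t)\|_{L^1}\le C\le C2^{-j\lambda}(1\wedge t)^{-\lambda/\alpha'}$.
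Together with Proposition \ref{P:main} this gives
\[
\|\varphi_j*(w\mu_t)\|_{L^1}\le C2^{-j\lambda}(1\wedge t)^{-1/\alpha},\qquad j\ge0 .
\]
Lemma \ref{L:LP} completes the proof. \qed

\section{Proof of Theorem \ref{T:unique}}

Since $\theta<1$ we have $\chi_0>0$. So the coefficients are continuous and
solutions exist. The coefficients are bounded and our conditions are strict
inequalities, so we may lower the exponents slightly and assume $\chi_k<1$ for all
$k$. Recall that $\theta<\alpha\wedge1$. We fix
\[
p\in(\theta,\alpha\wedge1),\qquad\alpha'\in(\max\{p,1/\kappa\},\alpha),\qquad
0<\eta<1-\max\{p,\alpha'/\alpha\}.
\]

\subsection{Stability}

\begin{Lemma}\label{L:stab}
Let $X$ solve \eqref{trunc}. Let $X'$ solve the same equation, with the same $L$,
for coefficients $\sigma_k'$ with $\|\sigma_k'-\sigma_k\|_\infty\le\zeta$, and
suppose $X'(0)=X(0)+h$ with $h\in\R^d$. Then, for $\e\le1$,
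\[
\|X'-X-h\|_\e\le C\sum_{k=0}^d\e^{1/\gamma_k}\big(\|X'-X\|_\e^{\chi_k}+\zeta\big),
\qquad\|X'-X\|_\e\le C\big(|h|+\zeta+\e^{1/\theta}\big).
\]
\end{Lemma}

\begin{proof}
The first bound follows from \eqref{basic} and Lemma \ref{L:integral}. The number
$D=\|X'-X\|_\e$ is finite because the coefficients are bounded, and the first bound
gives $D\le C(|h|+\zeta)+C\sum_k\e^{1/\gamma_k}D^{\chi_k}$. By Young's inequality,
\[
C\e^{1/\gamma_k}D^{\chi_k}\le\frac{D}{2(d+1)}+C'\e^{1/(\gamma_k(1-\chi_k))}
\le\frac{D}{2(d+1)}+C'\e^{1/\theta}.
\]
Summing over $k$ gives the second bound.
\end{proof}

\subsection{A H\"older estimate for the mollified equations}

Let $\sigma_k^n$ be standard mollifications of $\sigma_k$, $k=0,\dots,d$. They are
Lipschitz and satisfy (H3) with the same constants, and
$\zeta_n=\max_k\|\sigma_k^n-\sigma_k\|_\infty\to0$. We consider only $n$ so large
that their ellipticity constant is at least $\frac12\inf\rho$. Let $P^n_t$ be the
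Markov semigroup of the strong solution of \eqref{trunc} with these coefficients.
Write $[f]_p=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^p$.

\begin{Proposition}\label{P:holder}
For bounded Lipschitz $f$ we have $[P^n_tf]_p\le C(\|f\|_\infty+[f]_p)$, with $C$
independent of $n$ and $t$.
\end{Proposition}

\begin{proof}
Fix $n$ and $T$, and put $Q=\sup_{t\le T}[P^n_tf]_p$. This is finite because the
coefficients are Lipschitz. Let $t\le T$, $0<|h|\le1$ and $\e=|h|^{\alpha'}$, and
let $X$ and $X'$ solve the mollified equation from $x$ and $x+h$. We use
Lemma \ref{L:stab} for the mollified coefficients, with $\zeta=0$. Since
$\alpha'>\theta$ and $\alpha'\le\gamma_*$, it gives
\begin{equation}\label{flow}
\|X'-X\|_\e\le C|h|,\qquad
\|X'-X-h\|_\e\le C\sum_k|h|^{\alpha'/\gamma_k+\chi_k}\le C|h|^{\alpha'\kappa}.
\end{equation}
If $t\le\e$, the first bound yields $|P^n_tf(x+h)-P^n_tf(x)|\le C[f]_p|h|^p$.

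Let $t>\e$ and $v=P^n_{t-\e}f$, so that $[v]_p\le Q$ and
$\|v\|_\infty\le\|f\|_\infty$. The Markov property, \eqref{flow} and
Proposition \ref{P:approx} give
\[
|P^n_tf(x+h)-P^n_tf(x)|\le CQ|h|^{p\alpha'\kappa}+\big|\E[v(X^\e+h)-v(X^\e)]\big| .
\]
In the last term we insert the uniformly convergent series
$v=\sum_{j\ge0}\varphi_j*v$. As $\nabla\varphi_j$ has integral zero,
$\|\nabla(\varphi_j*v)\|_\infty\le CQ2^{j(1-p)}$. So the indices with
$2^j\le|h|^{\eta-1}$ contribute at most $CQ|h|^{p+\eta(1-p)}$. For the other
indices, $\e2^{j\alpha}\ge2^{j(\alpha-\alpha'/(1-\eta))}$, and the last exponent is
positive. By Proposition \ref{P:smooth} these indices contribute at most
$C\|f\|_\infty|h|^{1-\eta}\le C\|f\|_\infty|h|^p$.

With $a=\min\{p(\alpha'\kappa-1),\eta(1-p)\}>0$, we have shown that
\[
|h|^{-p}|P^n_tf(x+h)-P^n_tf(x)|\le CQ|h|^a+C(\|f\|_\infty+[f]_p).
\]
Choose $h_0\in(0,1]$ with $Ch_0^a\le\frac12$. For $|h|>h_0$ the left-hand side is
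at most $2h_0^{-p}\|f\|_\infty$. Hence $Q\le\frac12Q+C(\|f\|_\infty+[f]_p)$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{T:unique}}

Let $X$ be any solution of \eqref{trunc} on $[0,T]$, and let $f$ be bounded and
Lipschitz. Take an integer $N\ge T$, and put $\e=T/N$ and $t_l=l\e$. On the
stochastic basis of $X$, let $X^l$ be the strong solution of the $n$-th mollified
equation on $[t_l,t_{l+1}]$ with $X^l(t_l)=X(t_l)$. Then
$\E[P^n_{T-t_{l+1}}f(X^l(t_{l+1}))]=\E[P^n_{T-t_l}f(X(t_l))]$. Telescoping, and
using Proposition \ref{P:holder} and Lemma \ref{L:stab}, we obtain
\begin{align*}
\big|\E[f(X(T))]-\E[P^n_Tf(X(0))]\big|
&\le\sum_{l=0}^{N-1}[P^n_{T-t_{l+1}}f]_p\ \E\big[|X(t_{l+1})-X^l(t_{l+1})|^p\big]\\
&\le C_f\,N\big(\zeta_n+(T/N)^{1/\theta}\big)^p .
\end{align*}
Let $n\to\infty$ and then $N\to\infty$. Since $p>\theta$, it follows that
\begin{equation}\label{limit}
\E[f(X(T))]=\lim_{n\to\infty}\E[P^n_Tf(X(0))].
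\end{equation}
Applied to solutions with deterministic starting point, \eqref{limit} shows that
$P_Tf(x)=\lim_nP_T^nf(x)$ exists. Applied to $X(s+\cdot)$ under
$\P[\,\cdot\mid F]$, where $F\in\F_s$ and $\P[F]>0$, it shows that
$\E[f(X(s+T))\mid\F_s]=P_Tf(X(s))$. So the initial law determines the
finite-dimensional distributions, and \eqref{trunc} has uniqueness in law on every
time interval.

Finally, let $X$ solve \eqref{SDE} and condition on $J$, which is independent of
$X(0)$. As noted in Section \ref{S:split}, $X$ then solves \eqref{trunc} between
consecutive jump times of $J$. At such a time $s$ we have
$X(s)=X(s-)+\sigma(X(s-))\Delta J(s)$. There are finitely many of these times in
each bounded interval. By induction over them, the conditional law of $X$ given $J$
is determined by the initial law, and hence so is the law of $X$. \qed

\section{Proof of Theorem \ref{T:sharp}}

Write $\alpha=\alpha_i$ and $V=X_i$. The generator of the symmetric $a$-stable
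process on $\R$ is
\[
\Lambda_au(y)=\frac{c_a}2\int_\R\frac{u(y+z)+u(y-z)-2u(y)}{|z|^{1+a}}\,dz,
\qquad u\in C^2_b(\R).
\]

\subsection{Concentration on a Cantor set}

We prove (a). Put $\gamma=\alpha_k$ and $\omega=\gamma(1-\chi)-\alpha>0$. In
particular $\gamma>\alpha$ and $k\ne i$. We shall choose $K$ so that the fast noise
$Z_k$ expels $V$ from the gaps of $K$ more quickly than the slow noise $Z_i$ can
fill them.

\medskip
\emph{Step 1: the set $K$.} Let $M\ge2$ be an integer, to be fixed at the end, and
put $N_n=M2^n$. Choose inductively negative integer powers of three
$\ell_1>\ell_2>\cdots$ such that
\begin{equation}\label{scales}
\ell_n^{-\omega}\ge N_n,\qquad
\ell_{n+1}^{\chi\gamma}\le(2^{-N_n}\ell_n)^{\gamma-\alpha},\qquad n\ge1 .
\end{equation}
Define $K_0=\R$ and
\[
K_n=K_{n-1}\cap\bigcup_{l\in\mathbb Z}[2l\ell_n,(2l+1)\ell_n],\qquad
G_n=K_{n-1}\setminus K_n,\qquad K=\bigcap_nK_n .
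\]
Since $\ell_n/\ell_{n+1}$ is odd, each component of $K_n$, $n\ge1$, is cut into an
odd number of intervals of length $\ell_{n+1}$. These belong alternately to
$K_{n+1}$ and $G_{n+1}$, and the first and the last belong to $K_{n+1}$. It follows
that:
\begin{itemize}
\item $K_n$ consists of disjoint closed intervals of length $\ell_n$, whose
endpoints lie in $K$;
\item $G_n$ consists of open intervals of length $\ell_n$, each adjacent to two
components of $K_n$;
\item $\dist(y,K)\le\ell_{n+1}$ for all $y\in K_n$;
\item at most two thirds of each component of $K_n$ belong to $K_{n+1}$, so $K$ is
a null set.
\end{itemize}
The function $f=\dist(\cdot,K)^\chi$ is $\chi$-H\"older, and $0\le f\le1$. Thus
$\sigma(x)=I+f(x_i)e_ie_k^T$ and its inverse $I-f(x_i)e_ie_k^T$ are bounded. For
any solution, $dV(t)=dZ_i(t)+f(V(t-))dZ_k(t)$. By It\^o's formula and the
independence of $Z_i$ and $Z_k$, for $u\in C_b^2(\R)$,
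\begin{equation}\label{dynkin}
\E[u(V(1))]-\E[u(V(0))]=\int_0^1\E[\mathcal Au(V(t))]\,dt,\qquad
\mathcal A=\Lambda_\alpha+f^\gamma\Lambda_\gamma .
\end{equation}

\emph{Step 2: a test function for $G_n$.} Fix a smooth function
$\psi:\R\to[0,1]$, not identically zero, with compact support in $(\frac12,1)$. In
what follows, $c$ and $C$ depend only on $\alpha$, $\gamma$ and $\psi$. Fix
$n\ge1$, write $N=N_n$ and $r_j=2^{-j}\ell_n$, and define
\[
u_j(y)=r_j^\alpha\,\psi\Big(\frac{\dist(y,\R\setminus K_n)}{r_j}\Big),
\quad j=2,\dots,N,\qquad u=\sum_{j=2}^Nu_j .
\]
So $u_j$ has one bump of width about $r_j$ near each end of each component of
$K_n$. Because $r_j\le\ell_n/4$, the functions $u_j$ are smooth. Their supports are
disjoint subsets of $K_n$. Hence $u\in C_b^2(\R)$ and $0\le u\le1$. For
$a\in\{\alpha,\gamma\}$ we have:
\begin{enumerate}
\item[(i)] $|\Lambda_au_j|\le Cr_j^{\alpha-a}$, since the second differences of
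$u_j$ are at most $Cr_j^\alpha(1\wedge z^2r_j^{-2})$.
\item[(ii)] If $u_j(y)=0$, then
$\Lambda_au_j(y)=c_a\int u_j(y+z)|z|^{-1-a}dz\ge0$.
\item[(iii)] If $y\in G_n$ and $\dist(y,K)\le2r_j$, then
$\Lambda_au_j(y)\ge cr_j^{\alpha-a}$. Indeed, the point of $K$ nearest to $y$ is an
endpoint of a component of $K_n$. So a bump of $u_j$, with integral
$r_j^{1+\alpha}\int\psi$, lies within distance $3r_j$ of $y$, and we can use the
formula in (ii).
\end{enumerate}

\emph{Step 3: a lower bound for $\mathcal Au$.} We claim that
\begin{equation}\label{lyap}
\mathcal Au\ge cN_n\one_{G_n}-C\qquad\text{on }\R .
\end{equation}
If $u(y)=0$, then $\mathcal Au(y)\ge0$ by (ii). If $u(y)>0$, then $y\in K_n$, so
$f(y)\le\ell_{n+1}^\chi$, and exactly one of the numbers $u_j(y)$ is non-zero. By
(i), (ii) and \eqref{scales},
\[
\mathcal Au(y)\ge-C-C\ell_{n+1}^{\chi\gamma}r_N^{\alpha-\gamma}\ge-2C .
\]
Now let $y\in G_n$ and $s=\dist(y,K)$, so that $0<s\le2r_2$. All terms
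$\Lambda_au_j(y)$ are non-negative. If $s\le2r_N$, then (iii) applies to every $j$,
and
\[
\mathcal Au(y)\ge\Lambda_\alpha u(y)\ge c(N-1)\ge cN/2 .
\]
Otherwise $r_j<s\le2r_j$ for some $j\in\{2,\dots,N-1\}$. Then (iii) and
\eqref{scales} give
\[
\mathcal Au(y)\ge s^{\chi\gamma}\Lambda_\gamma u_j(y)\ge cr_j^{-\omega}
\ge c\ell_n^{-\omega}\ge cN .
\]
This proves \eqref{lyap}.

\medskip
\emph{Step 4: conclusion.} By \eqref{dynkin}, \eqref{lyap} and $0\le u\le1$, we
have $cN_n\int_0^1\P[V(t)\in G_n]\,dt\le1+C$. The complement of $K$ is
$\bigcup_{n\ge1}G_n$, so
\[
\int_0^1\P[V(t)\notin K]\,dt\le\frac{1+C}{c}\sum_{n\ge1}\frac1{M2^n}=\frac{1+C}{cM}.
\]
The constants do not depend on $M$. For large $M$ the right-hand side is at most
$\delta$. \qed

\subsection{An atom caused by the drift}

We prove (b). Here $dV(t)=b_i(V(t))dt+dZ_i(t)$ and $V(0)=0$, where
$b_i(y)=-\mathrm{sign}(y)(|y|\wedge1)^\beta$. Choose $p\in(\alpha,1-\beta)$, and
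for $\e>0$ put $u_\e(y)=\arctan((y^2+\e^2)^{p/2})$. These functions belong to
$C_b^2(\R)$, and they are bounded and $p$-H\"older uniformly in $\e$. Since
$p>\alpha$, we have $|\Lambda_\alpha u_\e|\le C_1$ with $C_1$ independent of $\e$.
Moreover $-b_iu_\e'\ge0$. As $\e\to0$, this function converges pointwise to $W$,
where $W(0)=0$ and
\[
W(y)=\frac{p\,(|y|\wedge1)^\beta|y|^{p-1}}{1+|y|^{2p}},\qquad y\ne0 .
\]
It\^o's formula and Fatou's lemma yield
\[
\E[\arctan(|V(t)|^p)]+\int_0^t\E[W(V(s))]\,ds\le C_1t,\qquad t\ge0 .
\]
As $p+\beta<1$, there is $r>0$ with $W(y)\ge4C_1$ for $0<|y|\le r$. Put
$T=\arctan(r^p)/(4C_1)$. Then $\int_0^T\P[0<|V(t)|\le r]\,dt\le T/4$, and
$\P[|V(t)|>r]\le1/4$ for $t\le T$. Hence $\int_0^T\P[V(t)=0]\,dt\ge T/2$. \qed

\section{Appendix}

The following bound is a variant of the estimates in \cite[Lemma 5.2]{DF13} and in
the appendix of \cite{FJR}. Its point is that the right-hand side involves no
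moment of $H$ of order higher than $p$.

\begin{Lemma}\label{L:integral}
Let $\Xi$ be an $(\F_r)$-L\'evy process of order $\gamma\in(0,2]$ in the sense of
Section \ref{S:split}, and let $0<p<\gamma$. There is $C>0$ such that, for all
$\e\in(0,1]$ and all bounded predictable $H$,
\[
\E\Big[\sup_{r\le\e}\Big|\int_0^rH(s)\,d\Xi(s)\Big|^p\Big]
\le C\,\E\Big[\Big(\int_0^\e|H(s)|^\gamma ds\Big)^{p/\gamma}\Big].
\]
\end{Lemma}

\begin{proof}
We may assume that $H$ is real. We first show that, for every stopping time
$T\le\e$,
\begin{equation}\label{dom}
\E\Big[\Big|\int_0^TH\,d\Xi\Big|^\gamma\Big]\le C\,\E\Big[\int_0^T|H|^\gamma ds\Big].
\end{equation}
By the compensation formula, $\E[\sum_{s\le T}|H(s)\Delta\Xi(s)|^\gamma]$ is
bounded by the right-hand side. If $\gamma<1$, then $\Xi$ is the sum of its jumps,
and \eqref{dom} follows from the subadditivity of $x\mapsto x^\gamma$. If
$\gamma\ge1$, then $\Xi$ is a purely discontinuous martingale plus a linear drift.
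For the martingale we use the Burkholder--Davis--Gundy inequality and the
subadditivity of $x\mapsto x^{\gamma/2}$. For the drift we use H\"older's
inequality and $T\le1$. This proves \eqref{dom}.

Lenglart's inequality \cite[Proposition IV.4.7]{RY99} states the following. Let
$V\ge0$ be adapted and right-continuous, and let $A\ge0$ be adapted, continuous and
increasing, with $\E[V(T)]\le\E[A(T)]$ for all bounded stopping times $T$. Then
$\E[\sup_rV(r)^a]\le\frac{2-a}{1-a}\E[A(\infty)^a]$ for $a\in(0,1)$. We apply it
with $a=p/\gamma$, $V(r)=|\int_0^{r\wedge\e}H\,d\Xi|^\gamma$ and
$A(r)=C\int_0^{r\wedge\e}|H|^\gamma ds$.
\end{proof}

\end{document}
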